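\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

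\begin{document}

\title{\textbf{Jordan pairs and a global vectorial Darboux transformation for the
Fokas-Lenells equation on all Hermitian symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vectorial binary Darboux transformation with arbitrary seed is derived for the
coupled Fokas-Lenells equations over any finite-dimensional Jordan pair. The $n$-fold
transform results from a single linear system, written in terms of the triple product.
It reduces to the Fokas-Lenells equation on every Hermitian symmetric space, including
the two exceptional ones. For the reduced equation we obtain all rational Darboux
matrices, without a spectrum condition, and prove that they map smooth solutions to
solutions that are smooth on the whole plane. The change of the solution obeys a sharp
bound that only depends on the spectral data. As a special case, the known scalar and
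(definite) matrix transformations hold globally as soon as they are defined at one point.
\end{abstract}

\section{Introduction}
The \emph{Fokas-Lenells equation} $u_{xt}-u-2\I|u|^2u_x=0$ \cite{Fokas95,LF09,Lene09}
has an integrable counterpart on each irreducible Hermitian symmetric space, found by
Gerdjikov and Ivanov \cite{GI21}. Up to a change of variables, it is
\begin{equation}
  u_{xt}-u-\I\,\{u,u^\dagger,u_x\}=0 . \label{FL}
\end{equation}
Here $u$ takes values in the holomorphic tangent space $V$, and the bracket is the Jordan
triple product given by the curvature tensor.\footnote{We work with spaces of compact
type. Passing to the noncompact dual reverses the sign of the cubic term, which is undone
by $(x,t)\mapsto(-x,-t)$. For a reducible space the equation decouples.}
The possible $V$ are the spaces of rectangular, symmetric and antisymmetric matrices,
with $\{z_1,z_2,z_3\}=z_1z_2z_3+z_3z_2z_1$, the spin factors, and two exceptional spaces
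of dimensions $16$ and $27$, attached to $E_6$ and $E_7$. Equation \eqref{FL} is the
reduction $v=u^\dagger$ of the \emph{coupled Fokas-Lenells equations}
\begin{equation}
  u_{xt}-u-\I\,\{u,v,u_x\}=0 , \qquad v_{xt}-v+\I\,\{v,u,v_x\}=0 , \label{cFL}
\end{equation}
which make sense over any complex Jordan pair \cite{Loos75}.
\vspace{.2cm}

For $V=\C$, M\"uller-Hoissen and Ye \cite{MHY1} derived a \emph{vectorial} Darboux
transformation, which adds any number of solitons to an arbitrary seed in one step. They
proposed extending it to the equations of \cite{GI21}, and treated rectangular
matrices, with any signature, in \cite{MHY2}. These theorems have three limitations.
They yield a solution only where a certain matrix $\Omega$ is invertible. They need a
``spectrum condition'', or else further constraints and differential equations for
$\Omega$. Finally, they rely on an associative product, whereas the two exceptional
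triple systems cannot be realized by matrices \cite{LM77}. In the present work we remove
all three limitations for \eqref{FL}.
\vspace{.2cm}

Equations of nonlinear Schr\"odinger (NLS) type on symmetric spaces and over Jordan pairs
go back to \cite{FK83,Svi92}. Their elementary B\"acklund transformations, and related
hyperbolic systems, are studied in \cite{Adl94,Adl00}. For the NLS equation over a spin
factor, an $n$-fold formula is given in \cite{Tsu15}. That dressing is globally defined
in the presence of a compact reality condition is a known principle
\cite{PS86,TU00,Bra08}, and our regularity proof is an instance of it. For the
two-component Fokas-Lenells equation, regularity of one-fold transforms violating the
spectrum condition was recently shown in \cite{DW26}. Amplitude bounds in terms of
imaginary parts of spectral points are known for finite-gap solutions of the scalar NLS
and derivative NLS equations \cite{BT17,Wri20}. We are not aware of an earlier $n$-fold
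formula over a general Jordan pair, or of a determination of the range of such a
transformation.
\vspace{.2cm}

Section~\ref{sec:Lie} sets up binary Darboux transformations in the automorphism group of
a Lie algebra. In Section~\ref{sec:cFL} this leads to our first main result, the closed
$n$-fold transformation for \eqref{cFL} (Theorem~\ref{thm:Jordan}).
\vspace{.2cm}

Section~\ref{sec:red} deals with the reduction to \eqref{FL}. The second main result
(Theorem~\ref{thm:global}) establishes global regularity and completeness, and the third
(Theorem~\ref{thm:bound}) is the sharp amplitude bound. Section~\ref{subsec:matrix} draws
the consequences for the transformations of \cite{MHY1,MHY2}. In Section~\ref{sec:ex} we
generate solutions from the vanishing and from a plane wave seed. We close with some
remarks in Section~\ref{sec:final}.

\section{Binary Darboux transformations in a Lie algebra}
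\label{sec:Lie}
This section combines two standard ideas in the form needed later. One is the description
of a loop by a Lie algebra of functions \cite[Chapter 8]{PS86}. The other is the
reconstruction of a rational matrix function from its zeros and poles \cite{BGR90}.

Let $\g$ be a finite-dimensional complex Lie algebra, $G$ its automorphism group, and
$S\subset\C$ a finite set. A \emph{germ} is a family $f=(f_s)_{s\in S}$, where $f_s$ is a
meromorphic germ at $s$ in the variable $\zeta$. Let $\cO$ be the space of holomorphic
$\g$-valued germs. For a $\g$-valued germ $f$, let $f_-$ be the sum of its principal
parts. This is a rational function vanishing at infinity, and $f_+:=f-f_-\in\cO$.

Let $g$ be a germ with values in $G$ (away from $S$) such that
\begin{equation}
   \sum_{s\in S}\ord_s\det g_s=0 . \label{index}
\end{equation}
For semisimple $\g$ this is automatic, since $\det g_s=\pm1$. We set
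\[
   M=g\cO/(g\cO\cap\cO) , \qquad N=\cO/(g\cO\cap\cO) .
\]
Write $g_s=A_s\diag\big((\zeta-s)^{l_j}\big)B_s$ in Smith normal form, with $A_s,B_s$
holomorphic and invertible, and let $A_{sj}$ be the columns of $A_s$. The germs
$(\zeta-s)^lA_{sj}$ with $l_j\le l<0$ form a basis of $M$, and those with $0\le l<l_j$ a
basis of $N$. Hence $\dim M=\dim N$ by \eqref{index}. Multiplication by $\zeta$ induces
endomorphisms $\Delta$ of $M$ and $\Gamma$ of $N$.

Given a holomorphic $G$-valued germ $\Phi$, we define linear maps $\theta:M\to\g$,
$\eta:\g\to N$ and $\Omega:M\to N$ by
\begin{equation}
  \theta f=\sum_{s\in S}\res_s\Phi f , \qquad \eta Z=\Phi^{-1}Z , \qquad
  \Omega f=-\Phi^{-1}(\Phi f)_+ . \label{Omega}
\end{equation}
They are well defined, because $(\Phi f)_+=\Phi f$ for $f\in\cO$. Let $W$ be the space of
rational $\g$-valued functions that have no poles outside $S$, infinity included, and
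whose germs lie in $\Phi g\cO$.

\begin{lemma}
\label{lem:T}
$\Omega$ is invertible if and only if no non-zero element of $W$ vanishes at infinity. In
this case, let
\begin{equation}
   T(\zeta)=I-\theta\,(\zeta-\Delta)^{-1}\Omega^{-1}\eta . \label{T}
\end{equation}
Then $TZ$ is the unique element of $W$ with value $Z\in\g$ at infinity. Moreover,
$T(\zeta)\in G$ for $\zeta\notin S$, and $T^{-1}\Phi g$ is holomorphic and invertible at
the points of $S$.
\end{lemma}
\begin{proof}
An element of $W$ with value $Z$ at infinity has the form $Z+(\Phi f)_-$ with a unique
$f\in M$. Conversely, $Z+(\Phi f)_-=\Phi f+Z-(\Phi f)_+$ lies in $W$ if and only if
$\eta Z+\Omega f=0$. Expansion at infinity shows that
$(\Phi f)_-=\theta(\zeta-\Delta)^{-1}f$. This proves the first two assertions.

Since $\Phi g$ takes values in $G$, the space $W$ is closed under the pointwise bracket.
Uniqueness then gives $[TZ,TZ']=T[Z,Z']$. As $(\Phi g)^{-1}T$ is holomorphic, we have
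$\ord_s\det T\ge\ord_s\det g_s$ for $s\in S$. At all other points the order of $\det T$
is non-negative. The orders of a rational function add up to zero, so \eqref{index}
forces equality everywhere. The remaining assertions follow.
\end{proof}

\begin{remark}
From $(\zeta f)_+-\zeta f_+=\sum_s\res_sf$ we obtain the familiar Sylvester equation
$\Gamma\Omega-\Omega\Delta=\eta\theta$. If $\g$ is semisimple, $\Gamma$ and $\Delta$ have
the same eigenvalues, so this equation does not determine $\Omega$. Formula
\eqref{Omega} supplies $\Omega$ from finitely many Taylor coefficients of $\Phi$.
\hfill$\Box$
\end{remark}

\section{Application to the coupled Fokas-Lenells equations}
\label{sec:cFL}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be graded by the eigenvalues of $\ad E$, where
$E\in\g_0$. We assume that $\g$ has trivial center and only inner derivations. For
$z_1,z_3\in\g_{\pm1}$ and $z_2\in\g_{\mp1}$, set
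\[
  \{z_1,z_2,z_3\}=D(z_1,z_2)\,z_3=[[z_1,z_2],z_3] , \qquad
  Q(z_1)\,z_2=\tfrac12\{z_1,z_2,z_1\} .
\]
Then $(\g_1,\g_{-1})$ is a Jordan pair, and every finite-dimensional complex Jordan pair
arises in this way.\footnote{In the Tits-Kantor-Koecher construction, take for $\g_0$ all
derivations of the pair. Then $\g_0$ acts faithfully on $\g_1\oplus\g_{-1}$, so the
center is trivial. A derivation $\delta$ of $\g$ of degree $k\neq0$ equals
$-\ad(\delta E)/k$. One of degree zero is determined by its restriction to the pair,
which belongs to $\g_0$.}
Let $\sigma\in G$ act as $(-1)^k$ on $\g_k$. For functions $u$ and $v$ with values in
$\g_1$ and $\g_{-1}$, respectively, let
\begin{equation}
  X=\I\zeta^{-2}E-\I\zeta^{-1}(u+v)_x , \qquad
  Y=-\I\zeta^2E+\zeta\,(u-v)+\I\,[u,v] . \label{Lax}
\end{equation}
Then $X_t-Y_x+[X,Y]$ is $-\I\zeta^{-1}$ times the sum of the two left hand sides in
\eqref{cFL}. Thus a smooth solution of \eqref{cFL}, on a simply connected domain with base
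point $(x_0,t_0)$, determines a $G$-valued solution of
\begin{equation}
  \Phi_x=(\ad X)\,\Phi , \qquad \Phi_t=(\ad Y)\,\Phi , \label{linsys}
\end{equation}
with $\Phi(x_0,t_0,\zeta)=I$. It is holomorphic in $\zeta\neq0$ and satisfies
$\Phi(-\zeta)=\sigma\Phi(\zeta)\sigma$. We use its germs in \eqref{Omega}, with $g$
independent of $x$ and $t$. The next statement is the dressing method \cite{ZS79} in this
setting.

\begin{proposition}
\label{prop:dress}
Let $S=-S$ and $0\notin S$, and let $g$ satisfy \eqref{index} and
$g_{-s}(-\zeta)=\sigma g_s(\zeta)\sigma$. Where $\Omega$ is invertible,
\begin{equation}
   u'-v'=u-v-\I\,\theta\,\Omega^{-1}\eta E \label{uv'}
\end{equation}
defines $u'\in\g_1$ and $v'\in\g_{-1}$. The function $T^{-1}\Phi$ solves \eqref{linsys}
with $(u,v)$ replaced by $(u',v')$, and with the term $E$ in $X$ replaced by $T(0)^{-1}E$.
In particular, $(u',v')$ solves \eqref{cFL} if $T(0)E=E$.
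\end{proposition}
\begin{proof}
$W$ is invariant under $f(\zeta)\mapsto\sigma f(-\zeta)$, so
$T(-\zeta)=\sigma T(\zeta)\sigma$ by uniqueness. The logarithmic derivatives of
$T^{-1}\Phi$ are derivations, hence of the form $\ad X'$ and $\ad Y'$. They are rational
in $\zeta$. Since they are also the logarithmic derivatives of $T^{-1}\Phi g$,
Lemma~\ref{lem:T} shows that they have no poles except at $0$ and $\infty$.

Near infinity, $T^{-1}=\exp\ad(\zeta^{-1}d_1+\zeta^{-2}d_2+\ldots)$. By symmetry,
$d_2\in\g_0$ and $d_1=-\I(z+\tilde z)$ with $z\in\g_1$, $\tilde z\in\g_{-1}$. From
\eqref{T} we get $\theta\Omega^{-1}\eta E=[d_1,E]=\I(z-\tilde z)$. So \eqref{uv'} says
that $u'=u+z$ and $v'=v+\tilde z$. As $Y'$ is regular at $0$, it equals its polynomial
part,
\begin{align*}
 Y'&=-\I\zeta^2E+\zeta\big(u-v-\I[d_1,E]\big)+\I[u,v]+[d_1,u-v]
        -\tfrac{\I}{2}[d_1,[d_1,E]] \\
   &=-\I\zeta^2E+\zeta\,(u'-v')+\I\,[u',v'] .
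\end{align*}
At infinity we have $X'=-\I\zeta^{-1}(u+v+\I d_1)_x+O(\zeta^{-2})$, and at zero
$X'=\I\zeta^{-2}T(0)^{-1}E+O(\zeta^{-1})$. These two expansions determine $X'$. The last
statement is the compatibility condition of the new linear system.
\end{proof}

We now choose $g$ so that everything can be expressed through the triple product. In the
following, $\lambda$ stands for $\zeta^2$. For a polynomial $a$ and a function $h(\nu)$,
holomorphic near the zeros of $a$, we write
\[
  \langle h\rangle_a=\sum_{a(\nu_0)=0}\res_{\nu=\nu_0}\frac{h(\nu)}{a(\nu)} .
\]
For polynomials $p$ and $q$ with values in $\g_{\pm1}$ and $\g_{\mp1}$, we introduce the
kernels
\begin{align*}
 K_{pq}(\lambda,\nu)&=\frac{I+\nu\,D(p(\lambda),q(\nu))
          +\lambda\nu\,Q(p(\lambda))\,Q(q(\nu))}{\lambda-\nu} , \\
 L_p(\lambda,\nu)&=Q(p(\lambda))+\nu\,\frac{Q(p(\lambda)-p(\nu))}{\lambda-\nu} .
\end{align*}
The second is a polynomial in $\lambda$ and $\nu$. Inside $\langle\;\rangle$, a
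polynomial without argument is evaluated at $\nu$. Congruence modulo $a$ means agreement
at the zeros of $a$, counted with multiplicity.

\begin{theorem}
\label{thm:Jordan}
Let $(u,v)$ be a smooth solution of \eqref{cFL} over a finite-dimensional Jordan pair. Let
$a$ and $b$ be coprime monic polynomials of degree $n$, with $a(0)\,b(0)\neq0$. Let
$p\in\g_1[\lambda]$ and $q\in\g_{-1}[\lambda]$, of degree less than $n$, depend smoothly
on $x,t$ and solve the Riccati equations
\begin{align}
 p_x&\equiv\I\lambda^{-1}(p-u_x)+\I\,Q(p)v_x , &
 p_t&\equiv u-\I\lambda p+\I\{u,v,p\}+\lambda\,Q(p)v \pmod a , \label{Ric_p} \\
 q_x&\equiv-\I\lambda^{-1}(q-v_x)-\I\,Q(q)u_x , &
 q_t&\equiv v+\I\lambda q-\I\{v,u,q\}+\lambda\,Q(q)u \pmod b . \label{Ric_q}
\end{align}
These have local solutions with arbitrary values at a given point. Let $\tau$ be the
determinant of the square linear system
\begin{equation}
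\begin{aligned}
  p+\langle K_{pq}\,w\rangle_b-\langle L_p\,y\rangle_a&\equiv0 \pmod a , \\
  q+\langle K_{qp}\,y\rangle_a-\langle L_q\,w\rangle_b&\equiv0 \pmod b ,
\end{aligned} \label{system}
\end{equation}
for polynomials $w\in\g_1[\nu]$ and $y\in\g_{-1}[\nu]$ of degree less than $n$. Then,
wherever $\tau\neq0$,
\begin{equation}
  u'=u+\I\big(\langle w\rangle_b-\langle\nu\,Q(p)y\rangle_a\big) , \qquad
  v'=v-\I\big(\langle y\rangle_a-\langle\nu\,Q(q)w\rangle_b\big) \label{Jordan_uv'}
\end{equation}
solve \eqref{cFL}.
\end{theorem}
\begin{proof}
Let $S$ be the set of zeros of $a(\zeta^2)\,b(\zeta^2)$, and
\begin{equation}
  h_s=\ex^{\zeta\ad p}\,a^{\ad E} \quad\text{if } a(s^2)=0 , \qquad
  h_s=\ex^{-\zeta\ad q}\,b^{-\ad E} \quad\text{if } b(s^2)=0 , \label{h}
\end{equation}
with all polynomials evaluated at $\zeta^2$. Since $\deg a=\deg b$, the germ
$g=h(x_0,t_0)$ satisfies the assumptions of Proposition~\ref{prop:dress}.

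(1) \emph{The Riccati equations.} Let $P$ take values in $\g_{\pm1}$. The gauge
transformation $\Phi\mapsto\ex^{-\ad P}\Phi$ replaces $X$ by $\ex^{-\ad P}X-P_x$, whose
component in $\g_{\pm1}$ is
\[
   X_{\pm1}+[X_0,P]-Q(P)X_{\mp1}-P_x .
\]
The same holds for $Y$, with $P_t$. For $P=\zeta p$, \eqref{Ric_p} states that these two
components are divisible by $a$. For $P=-\zeta q$, \eqref{Ric_q} states that they are
divisible by $b$. Hence $h^{-1}\Phi g$ solves a linear system whose coefficients are
holomorphic at the points of $S$. It equals $I$ at the base point, so it is holomorphic
and invertible there for all $(x,t)$ in the connected domain of $p$ and $q$. Thus
$\Phi g\cO=h\cO$.

Now let a polynomial $p_0$ be prescribed. Near the base point and near $s$, the inverse
function theorem gives a factorization $\Phi\,\ex^{\zeta\ad p_0}=\ex^{\ad P}B$, with
$P\in\g_1$ and $B$ in the subgroup with Lie algebra $\ad(\g_0\oplus\g_{-1})$. For this $P$
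the above components vanish. Interpolating $P/\zeta$ modulo $a$, as a function of
$\lambda$, we obtain a solution of \eqref{Ric_p} with initial value $p_0$. Equation
\eqref{Ric_q} is treated in the same way.

(2) \emph{The linear system.} For arbitrary $w$ and $y$, consider
\[
 F(\zeta)=E+\Big\langle\frac{\zeta\,(y-\nu\,Q(p)y)+\nu\,[p,y]}{\zeta^2-\nu}\Big\rangle_a
   +\Big\langle\frac{\zeta\,(w-\nu\,Q(q)w)-\nu\,[q,w]}{\zeta^2-\nu}\Big\rangle_b .
\]
If $a(s^2)=0$, then $F$ has the same principal part at $s$ as
$\ex^{\zeta\ad p}\zeta y/a$, which lies in $h_s\cO$. Therefore $F\in h_s\cO$ if and only
if the $\g_1$-component of $\ex^{-\zeta\ad p}F$, which is
\[
   F_1+\zeta\,[F_0,p(\lambda)]-\lambda\,Q(p(\lambda))F_{-1} ,
\]
is divisible by $a$. In this expression the terms containing $w$ add up to
$\zeta\langle K_{pq}w\rangle_b$. Those containing $y$ add up to
$-\zeta\langle L_py\rangle_a$, because
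\[
 \nu\,Q(p(\nu))y-\nu\{p(\nu),y,p(\lambda)\}+\lambda\,Q(p(\lambda))y
   =(\lambda-\nu)\,L_p(\lambda,\nu)\,y .
\]
The term $E$ contributes $\zeta p$. This gives the first equation in \eqref{system}. At
the zeros of $b(\zeta^2)$, the component
$F_{-1}+\zeta[q,F_0]-\lambda Q(q)F_1$ of $\ex^{\zeta\ad q}F$ gives the second. So
\eqref{system} is equivalent to $F\in W$.

Suppose that $\Omega$ is invertible. A solution of the homogeneous system yields an
element $F-E$ of $W$ that vanishes at infinity. It is zero by Lemma~\ref{lem:T}, and
its principal parts show that $w=y=0$. Hence $\tau\neq0$ and $F=TE$. Reading off the
coefficient of $\zeta^{-1}$ in $F$ turns \eqref{uv'} into \eqref{Jordan_uv'}.

(3) \emph{The value at $\zeta=0$.} Let $\cP$ be the vector space of all values of
$(p,q)$. The space $W$ only depends on this value. It is also obtained by taking in
Section~\ref{sec:Lie} the exponentials in \eqref{h} for $\Phi$, and the remaining factors
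for $g$. With this choice, $\det\Omega$ is a polynomial on $\cP$. At $p=q=0$, Liouville's
theorem gives $W=(a/b)^{\ad E}\g$, so there $\det\Omega\neq0$ and $T(0)E=E$. The set
$\cP^\circ$ where $\det\Omega\neq0$ is therefore open, dense and connected.

On $\cP^\circ$, $T(0)$ commutes with $\sigma$, so $T(0)E\in\g_0$. The maps
$\ad(T(0)E)$ and $\ad E$ thus commute, and both are diagonalizable with integer
eigenvalues. The same is then true of their difference, which is continuous on
$\cP^\circ$ and vanishes at the origin. It follows that $T(0)E=E$ on $\cP^\circ$. By
Proposition~\ref{prop:dress}, \eqref{Jordan_uv'} solves \eqref{cFL} wherever
$(p,q)\in\cP^\circ$.

Finally, fix a point $(x,t)$, insert \eqref{Jordan_uv'} in the left hand sides of
\eqref{cFL}, and eliminate the derivatives of $p$ and $q$ by the Riccati equations. The
result is a continuous function on the set $\{\tau\neq0\}\subset\cP$. Every value is taken
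by a local solution, so this function vanishes on $\cP^\circ$, and hence identically.
\end{proof}

\section{Reduction to the Fokas-Lenells equation}
\label{sec:red}
From now on $\g$ is simple, with Killing form $(\;,\;)$, and $V=\g_1\neq0$. Let $\dagger$
be an antilinear involution of $\g$ such that
\[
  [Z,Z']^\dagger=[Z'^\dagger,Z^\dagger] , \qquad E^\dagger=E , \qquad
  (Z^\dagger,Z)>0 \quad\text{for } Z\neq0 .
\]
Such structures correspond to the irreducible compact Hermitian symmetric spaces. We use
the scalar product $(Z^\dagger,Z')$ on $\g$, for which $\ad Z^\dagger$ is the adjoint of
$\ad Z$. The map $cZ=-Z^\dagger$ is an antilinear automorphism, and elements of $G$ that
commute with it are unitary. For $v=u^\dagger$, \eqref{cFL} becomes \eqref{FL}, and
\eqref{Lax} implies $\Phi(\bar\zeta)=c\,\Phi(\zeta)\,c$.

\subsection{Global regularity and completeness}
We call $(S,g)$ \emph{admissible} if $S=-S=\bar S$, $S\cap\R=\emptyset$, and
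\begin{equation}
  g_{-s}(-\zeta)=\sigma\,g_s(\zeta)\,\sigma , \qquad
  g_{\bar s}(\bar\zeta)=c\,g_s(\zeta)\,c . \label{sym}
\end{equation}
In the open first quadrant, the points $s$ and the germs $g_s$ are arbitrary. For $s$ on
the positive imaginary axis, $g_s(\zeta)$ has to commute with $\sigma c$ when $\zeta$ is
imaginary. The other germs are then fixed by \eqref{sym}. The spectral parameter of
\cite{MHY1} is $\gamma=\I\zeta^2$, so imaginary points $s$ violate the spectrum condition
imposed there.

\begin{theorem}
\label{thm:global}
Let $u$ be a smooth solution of \eqref{FL} on $\R^2$.\\
(1) For all admissible data, $\Omega$ is invertible on the whole of $\R^2$, so that
\begin{equation}
   u'=u-\I\,(\theta\,\Omega^{-1}\eta E)_1 \label{u'}
\end{equation}
is smooth on $\R^2$. Here the subscript denotes the component in $\g_1$. We have
$T(0)E=\varepsilon E$ with a constant sign $\varepsilon$, and $u'(\varepsilon x,t)$ solves
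\eqref{FL}.\\
(2) Conversely, let $T(x,t,\zeta)$ be $G$-valued and rational in $\zeta$, with
$T(\infty)=I$ and the symmetries \eqref{sym}. Suppose that $T^{-1}\Phi$ solves
\eqref{linsys} for a smooth pair $(u',u'^\dagger)$, possibly with $E$ replaced by $-E$ in
$X$. Then $T$ and $u'$ are given by \eqref{T} and \eqref{u'} with admissible data.
\end{theorem}
\begin{proof}
(1) Fix $(x,t)$ and let $f\in W$ vanish at infinity. By \eqref{sym}, the function
$f^c(\zeta)=cf(\bar\zeta)$ also belongs to $W$. Since $\Phi g$ preserves the Killing form,
the rational function $(f^c,f)$ has no poles. It vanishes at infinity, so it is zero. For
real $\zeta$ it equals $-(f^\dagger,f)$. Hence $f=0$, and $\Omega$ is invertible by
Lemma~\ref{lem:T}.

Uniqueness in that lemma gives $T(\bar\zeta)=c\,T(\zeta)\,c$. In the proof of
Proposition~\ref{prop:dress} we therefore have $d_1^\dagger=-d_1$, which means
$v'=u'^\dagger$. The automorphism $T(0)$ preserves $\g_0$, and thus its center, which is
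$\C E$ because $\g$ is simple. Comparing eigenvalues, we find $T(0)E=\varepsilon E$ with
$\varepsilon=\pm1$, and $\varepsilon$ is constant by continuity. By
Proposition~\ref{prop:dress}, $(T^{-1}\Phi)(\varepsilon x,t)$ solves \eqref{linsys} for
the potential $u'(\varepsilon x,t)$, which therefore solves \eqref{FL}.

(2) $T$ is unitary for real $\zeta$, so it has no real poles. In particular, it is regular
at $\zeta=0$. Let $T_0=T(x_0,t_0,\cdot)$. Then $\Phi'=T^{-1}\Phi\,T_0$ is the normalized
solution of the new linear system, and is holomorphic and invertible for $\zeta\neq0$.
Take for $S$ the poles of $T_0$, and for $g$ its germs. These data are admissible, and
$T=\Phi\,T_0\,\Phi'^{-1}$ shows that $TZ\in W$ for all $Z\in\g$. Now apply
Lemma~\ref{lem:T} and Proposition~\ref{prop:dress}.
\end{proof}

\begin{corollary}
\label{cor:closed}
Let $u$ be as above. Let $a$ be a monic polynomial of degree $n$ that is coprime to
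$b(\lambda)=\overline{a(\bar\lambda)}$. Let $p$ solve \eqref{Ric_p}, with $v=u^\dagger$, on
a connected open set, and put $q(\lambda)=p(\bar\lambda)^\dagger$. Then \eqref{system} has
a unique solution at each point of this set, with $y(\nu)=w(\bar\nu)^\dagger$. The function
$u'$ in \eqref{Jordan_uv'} extends to a smooth solution of \eqref{FL} on $\R^2$.

If $a$ has simple zeros $\lambda_1,\ldots,\lambda_n$, and $p_j=p(\lambda_j)$, then
\begin{equation}
   u'=u+\I\sum_{k=1}^n\big(w_k-\lambda_k\,Q(p_k)\,w_k^\dagger\big) , \label{simple_u'}
\end{equation}
where $(w_1,\ldots,w_n)\in V^n$ is the unique solution of the real-linear equations
\begin{align}
 &\sum_{k}\frac{w_k+\bar\lambda_k\{p_j,p_k^\dagger,w_k\}
     +\lambda_j\bar\lambda_k\,Q(p_j)Q(p_k^\dagger)\,w_k}{\lambda_j-\bar\lambda_k}
   \nonumber \\
 &\qquad -\sum_kQ(p_j)\,w_k^\dagger
   -\sum_{k\neq j}\frac{\lambda_k\,Q(p_j-p_k)\,w_k^\dagger}{\lambda_j-\lambda_k}=-p_j ,
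   \qquad j=1,\ldots,n . \label{simple}
\end{align}
\end{corollary}
\begin{proof}
Applying $\dagger$ to \eqref{Ric_p} gives \eqref{Ric_q}. Since $cE=-E$, the germs
\eqref{h} are admissible. By Theorem~\ref{thm:global}, $\Omega$ is invertible everywhere.
The proof of Theorem~\ref{thm:Jordan} then shows that $\tau\neq0$, that $\varepsilon=1$,
and that \eqref{Jordan_uv'} agrees with \eqref{u'}. The involution exchanges the two
equations in \eqref{system}, so $y(\nu)=w(\bar\nu)^\dagger$ by uniqueness, and under this
condition the first equation implies the second. For simple zeros, set
$w_k=w(\bar\lambda_k)/b'(\bar\lambda_k)$.
\end{proof}

\begin{remark}
Positivity of $\dagger$ is not needed for the reduction itself. For any Jordan pair with
an antilinear involution, the same choice of $b$ and $q$ in Theorem~\ref{thm:Jordan} gives
$v'=u'^\dagger$ wherever $\tau\neq0$. This covers equations of indefinite signature, for
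which we make no claim of regularity. \hfill$\Box$
\end{remark}

\subsection{A sharp amplitude bound}
We recall some facts about $V$ \cite{Loos77,Sat80}. A \emph{tripotent} is a non-zero
$e\in V$ with $Q(e)e^\dagger=e$. Each $z\in V$ can be written as $z=\sum_kz_ke_k$, with
$z_k\ge0$ and tripotents satisfying $[e_k,e_l^\dagger]=0$ for $k\neq l$. The number
$\|z\|=\max_kz_k$ defines a norm, whose open unit ball is the bounded symmetric domain
of $V$. The operator norm of $\ad(z+z^\dagger)$ equals $2\|z\|$. For matrices, $\|z\|$ is
the largest singular value.

\begin{theorem}
\label{thm:bound}
(1) For admissible data, let $k_s$ be the order of the pole of $g_s$. Then, for every
seed and at every point of $\R^2$,
\begin{equation}
  \|u'-u\|\le\rho:=\sum_{\im s>0}k_s\im s , \qquad
  \big|\,\|u'_x\|-\|u_x\|\,\big|\le\tilde\rho:=\sum_{\im s>0}k_s\frac{\im s}{|s|^2} .
  \label{bound}
\end{equation}
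(2) In Corollary~\ref{cor:closed}, fix $a(\lambda)=\prod_{j=1}^n(\lambda-s_j^2)$, with
$\im s_j>0$ and repetitions allowed. Then $\rho=2\sum_j\im s_j$. As $p(x_0,t_0)$ varies,
$(u'-u)(x_0,t_0)$ takes exactly the values $z\in V$ with $\|z\|\le\rho$.
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:T}, $T$ has a pole of order $k_s$ at $s$. Let
$\beta(\zeta)=\prod_{\im s>0}\big((\zeta-s)/(\zeta-\bar s)\big)^{k_s}$. Then $\beta T$ is
holomorphic on the closed upper half-plane, infinity included, and unitary on $\R$. By the
maximum principle, $\|\beta T\|\le1$ there. With $z=u'-u$, we have
\begin{equation}
   T=I+\I\zeta^{-1}\ad(z+z^\dagger)+O(\zeta^{-2}) , \label{T_inf}
\end{equation}
and thus, for $\zeta=\I r$ and $r\to+\infty$,
\[
   \beta T=I+r^{-1}\big(\ad(z+z^\dagger)-2\rho\big)+O(r^{-2}) .
\]
So the Hermitian operator $\ad(z+z^\dagger)$ has no eigenvalue greater than $2\rho$.
Conjugation with $\sigma$ reverses its sign. Hence its norm $2\|z\|$ is at most $2\rho$.

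Near $\zeta=0$, the symmetries of $T$ give
$T=\big(I-\I\zeta\ad(\hat z+\hat z^\dagger)+O(\zeta^2)\big)\,T(0)$ with $\hat z\in V$.
Since $|\beta(\I r)|=1-2\tilde\rho\,r+O(r^2)$ for $r\downarrow0$, the same argument yields
$\|\hat z\|\le\tilde\rho$. The coefficient of $\zeta^{-1}$ in $X'$ at $\zeta=0$ gives
\[
   T(0)\,(u'+u'^\dagger)_x=(u_x+\I\hat z)+(u_x+\I\hat z)^\dagger .
\]
As $T(0)$ is a unitary automorphism, $\|u'_x\|=\|u_x+\I\hat z\|$. This proves the second
inequality.

(2) The points of $S$ in the upper half-plane are $s_j$ and $-\bar s_j$. At both, the pole
order of \eqref{h} is the multiplicity of $s_j^2$. This gives the value of $\rho$. The
increment $z=u'-u$ is a continuous function $z(p)$ of the value of $p$. By \eqref{system}
and \eqref{Jordan_uv'}, $z(0)=0$ and $z(\ex^{\I\varphi}p)=\ex^{\I\varphi}z(p)$ for real
$\varphi$.

First let $V=\C e$, so that $\g=\mathfrak{sl}_2$, $E=\frac12\diag(1,-1)$, and $e$ is the
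upper right matrix unit. Choose $p$ with $\zeta\,p(\zeta^2)\equiv e$ modulo $a(\zeta^2)$
at each point $s_j$. Let $\Pi_\pm$ be the orthogonal projections onto $(1,\pm1)^\top$. We
claim that
\[
  T=\Ad(\chi\,\Pi_++\Pi_-) , \qquad
  \chi(\zeta)=\prod_{j=1}^n\frac{(\zeta-\bar s_j)(\zeta+s_j)}{(\zeta-s_j)(\zeta+\bar s_j)} .
\]
At $s=s_j$ we have $h_s\cO=\Ad\big((I+e)\diag(1,1/a)\big)\cO$. The columns of
$(I+e)\diag(1,1/a)$ and those of $\chi\Pi_++\Pi_-$ generate the same module, namely the
holomorphic germs together with the multiples of $(1,1)^\top/a$. So the two matrices
differ by a holomorphic invertible right factor, and $TZ\in h_s\cO$. The proposed $T$ has
the symmetries \eqref{sym}, so this holds at all $s\in S$, and Lemma~\ref{lem:T} proves
the claim. Now $\chi=1+2\I\rho\,\zeta^{-1}+\ldots$ and \eqref{T_inf} give $z(p)=\rho\,e$.
By continuity, the polynomials $r\ex^{\I\varphi}p$ with $0\le r\le1$ yield the whole disk
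of radius $\rho$.

For general $V$, let $z=\sum_kz_ke_k$ with $0\le z_k\le\rho$. The product
$\{e_k,e_l^\dagger,e_m\}$ equals $2e_k$ if $k=l=m$, and vanishes otherwise. For
$p=\sum_kp^{(k)}e_k$, with scalar polynomials $p^{(k)}$, the system \eqref{system} is
therefore solved componentwise by the solutions of the scalar systems. It remains to
choose each $p^{(k)}$ with scalar increment $z_k$.
\end{proof}

\subsection{The scalar and the matrix case}
\label{subsec:matrix}
Let $V$ be the space of $m_2\times m_1$ matrices. We recall the transformation of
\cite[Section 4]{MHY2} for definite signature, which is that of \cite[Section 4.2]{MHY1}
if $m_1=m_2=1$. In this subsection, $\Gamma$ and $\Omega$ denote the $n\times n$ matrices
used there. $\Gamma$ is constant and invertible, the $n\times m_k$ matrices $\eta_k$ solve
\begin{equation}
\begin{aligned}
 \Gamma\eta_{1x}&=-\tfrac12\eta_1+\eta_2u_x , &\quad
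 \eta_{1t}&=-\tfrac12\Gamma\eta_1+\I\,\eta_1u^\dagger u+\eta_2u , \\
 \Gamma\eta_{2x}&=\tfrac12\eta_2-\I\,\Gamma\eta_1u_x^\dagger , &
 \eta_{2t}&=\tfrac12\Gamma\eta_2-\I\,\eta_2uu^\dagger+\I\,\Gamma\eta_1u^\dagger ,
\end{aligned} \label{eta}
\end{equation}
and $\Omega$ satisfies
\begin{align}
 &\Gamma\Omega+\Omega\Gamma^\dagger=\I\,\eta_1\eta_1^\dagger\Gamma^\dagger
     +\eta_2\eta_2^\dagger , \qquad
  \Gamma\Omega+\Omega^\dagger\Gamma^\dagger=\eta_2\eta_2^\dagger , \label{Lyap} \\
 &\Omega_x=\I\,\eta_{1x}\eta_1^\dagger
     +\tfrac12\Gamma^{-1}\eta_2\eta_2^\dagger\Gamma^{\dagger-1} , \qquad
  \Omega_t=-\tfrac{\I}{2}\eta_1\eta_1^\dagger\Gamma^\dagger
     +\I\,\eta_1u^\dagger\eta_2^\dagger+\tfrac12\eta_2\eta_2^\dagger . \label{Om_deriv}
\end{align}
If $\Gamma$ and $-\Gamma^\dagger$ have disjoint spectra (the spectrum condition), the
first of these four equations implies the others. It is shown in \cite{MHY1,MHY2} that
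$u'=u-\eta_2^\dagger\Omega^{-1}\eta_1$ solves \eqref{FL} where $\Omega$ is invertible.
The proof of part (1) below uses a controllability argument of the kind familiar from
\cite{SSR13}.

\begin{proposition}
\label{prop:matrix}
Let $u$ be a smooth solution of \eqref{FL} on $\R^2$, and let
\eqref{eta}--\eqref{Om_deriv} hold.\\
(1) The kernel of $\Omega$ does not depend on $(x,t)$. Under the spectrum condition, it is
zero if and only if the columns of the matrices $\Gamma^l\eta_k$, $l\ge0$, $k=1,2$, span
$\C^n$ at one point.\\
(2) If the kernel is zero, $u'$ is one of the transforms in Theorem~\ref{thm:global}, with
$\varepsilon=1$. In terms of the eigenvalues $\gamma_1,\ldots,\gamma_n$ of $\Gamma$,
\[
   \|u'-u\|\le2\sum_{j=1}^n\big|\im\sqrt{-\I\gamma_j}\,\big| \qquad\text{on } \R^2 .
\]
\end{proposition}
\begin{proof}
(1) Equations \eqref{Lyap} are equivalent to
\begin{equation}
  \Omega-\Omega^\dagger=\I\,\eta_1\eta_1^\dagger , \qquad
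  \Gamma\Omega+(\Gamma\Omega)^\dagger=\eta_2\eta_2^\dagger . \label{two}
\end{equation}
Let $\mathcal N$ be the largest $\Gamma^\dagger$-invariant subspace on which
$\eta_1^\dagger$ and $\eta_2^\dagger$ vanish. For a constant vector $\xi$, the functions
$\eta_k^\dagger\Gamma^{\dagger l}\xi$, $0\le l<n$, obey a closed homogeneous linear system
by \eqref{eta}. So $\mathcal N$ is constant. By \eqref{Om_deriv}, $\Omega\xi$ is constant
for $\xi\in\mathcal N$.

Let $\Omega\xi=0$ at some point. Evaluating the quadratic forms of \eqref{two} on $\xi$
gives $\eta_1^\dagger\xi=0$ and $\eta_2^\dagger\xi=0$. Then \eqref{two} implies
$\Omega^\dagger\xi=0$ and $\Omega^\dagger\Gamma^\dagger\xi=0$. Thus
$\ker\Omega=\ker\Omega^\dagger$ is $\Gamma^\dagger$-invariant and contained in
$\mathcal N$, and $\Omega\xi=0$ everywhere. On $\mathcal N$ we have
$\Gamma\Omega+\Omega\Gamma^\dagger=0$. The spectrum condition therefore forces
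$\ker\Omega=\mathcal N$, which is the stated criterion.

(2) We realize $V$ as the upper right block of $\mathfrak{sl}_{m_2+m_1}$ and represent $E$
by $\frac12\diag(I,-I)$. With $\Lambda=-\I\Gamma$ and $R=(\zeta^2-\Lambda^\dagger)^{-1}$,
let
\[
 \sT=I+\I\begin{pmatrix}
   \eta_2^\dagger R\,\Omega^{\dagger-1}\eta_2 & -\zeta\,\eta_2^\dagger R\,\Omega^{-1}\eta_1 \\
   -\zeta\,\eta_1^\dagger R\,\Omega^{\dagger-1}\eta_2 &
      \eta_1^\dagger\Lambda^\dagger R\,\Omega^{-1}\eta_1 \end{pmatrix} .
\]
Let $X',Y'$ be the pair \eqref{Lax} formed with $u'$. We claim that
\begin{equation}
  \sT(\bar\zeta)^\dagger\,\sT(\zeta)=I , \qquad \sT_x=X\sT-\sT X' , \qquad
  \sT_t=Y\sT-\sT Y' . \label{intertwine}
\end{equation}
Theorem~\ref{thm:global}(2) then applies to $T=\Ad\sT$, and $\varepsilon=1$ because
$\sT(0)$ is block-diagonal.

Suppose first that $\Gamma$ has distinct eigenvalues and satisfies the spectrum
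condition. After a change of basis, $\Lambda=\diag(s_1^2,\ldots,s_n^2)$. If $\eta_{kj}$ is
the $j$th row of $\eta_k$, then
\[
 \Omega_{jl}=\frac{\bar s_l^2\,\eta_{1j}\eta_{1l}^\dagger+\eta_{2j}\eta_{2l}^\dagger}
      {\I\,(s_j^2-\bar s_l^2)} , \qquad
 (\Omega^\dagger)_{jl}=\frac{s_j^2\,\eta_{1j}\eta_{1l}^\dagger+\eta_{2j}\eta_{2l}^\dagger}
      {\I\,(s_j^2-\bar s_l^2)} .
\]
Let $\psi_j=(\eta_{2j},-s_j\eta_{1j})^\dagger$. By \eqref{eta}, $\psi_{jx}=X\psi_j$ and
$\psi_{jt}=Y\psi_j$ at $\zeta=\bar s_j$. The residue of $\sT$ at $\bar s_j$ is $\psi_j$
times a row vector, and the last two formulas give $\psi_j^\dagger\sT(s_j)=0$. Hence
$\sT(\bar\zeta)^\dagger\sT$, $\sT(\bar\zeta)^\dagger(X\sT-\sT_x)$ and
$\sT(\bar\zeta)^\dagger(Y\sT-\sT_t)$ are regular at $\bar s_j$. By symmetry, the first of
them has no poles at all, so it equals $I$. The other two are then anti-Hermitian for real
$\zeta$, and by symmetry regular at all points $\pm s_j,\pm\bar s_j$. The expansions in
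the proof of Proposition~\ref{prop:dress} identify them with $X'$ and $Y'$. This proves
\eqref{intertwine}. The poles of $\Ad\sT$ are simple, so \eqref{bound} gives the stated
inequality.

In general, fix $(x,t)$. The solutions of \eqref{two} with invertible $\Gamma$ and
$\Omega$ are parametrized by $\eta_1$, $\eta_2$, the Hermitian part of $\Omega$ and the
anti-Hermitian part of $\Gamma\Omega$. These range over an open subset of a real vector
space. The case just treated is defined by the non-vanishing of a rational function of
the parameters. It does occur, for example with $\eta_1=0$ and a positive definite Cauchy
matrix $\Omega$, and is therefore dense. Each such parameter value extends to a solution
of \eqref{eta}--\eqref{Om_deriv}. After elimination of derivatives by \eqref{eta} and
\eqref{Om_deriv}, both \eqref{intertwine} and the inequality are closed conditions on the
parameters. So they always hold.
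\end{proof}

In particular, Theorem~\ref{thm:global} includes all solutions constructed from
\eqref{eta}--\eqref{Om_deriv} in \cite{MHY1}. All positons, multiple dark and bright
solitons, higher order rogue waves and their superpositions are thus free of
singularities and bounded.

\section{Solutions from a vanishing and from a plane wave seed}
\label{sec:ex}
We take the origin as the base point.

\subsection{The case of vanishing seed}
For $u=0$, \eqref{Ric_p} is solved by $p\equiv\ex^{\I(x/\lambda-\lambda t)}C(\lambda)$,
with any $V$-valued polynomial $C$. Corollary~\ref{cor:closed} yields regular and bounded
$n$-soliton solutions, and their multiple pole versions, for every $V$. For $n=1$ and
$p_1=\sum_kz_ke_k$, decomposed into tripotents, \eqref{simple} gives
\[
   u'=2\im(\lambda_1)\sum_k\frac{z_k}{1+\bar\lambda_1z_k^2}\,e_k .
\]

\begin{example}
For $\g$ of type $E_7$, $V$ is the complexified Jordan algebra of Hermitian $3\times3$
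octonion matrices, with product $\circ$ and
\[
  \{z_1,z_2^\dagger,z_3\}=2\big((z_1\circ\bar z_2)\circ z_3+(z_3\circ\bar z_2)\circ z_1
     -(z_1\circ z_3)\circ\bar z_2\big) .
\]
The bar is the conjugation of the complexification. For $E_6$, $V$ is the subspace given
by the two off-diagonal entries of the first row. With this product, \eqref{simple_u'} and
\eqref{simple} are explicit formulas for the exceptional equations.

The solutions are in general not confined to a matrix subsystem. Let $C_1,\ldots,C_n$ be
a basis of $V$ and $p_j=\delta\,\ex^{\I(x/\lambda_j-\lambda_jt)}C_j$, with real $\delta$.
Lagrange interpolation in \eqref{system} gives
\[
  u'=-\I\,\delta\sum_{j=1}^n\frac{b(\lambda_j)}{a'(\lambda_j)}\,
       \ex^{\I(x/\lambda_j-\lambda_jt)}\,C_j+O(\delta^3) .
\]
The exponentials are linearly independent, so the values of the leading term at $n$
suitable points form a basis of $V$. For small $\delta\neq0$, the values of $u'$ therefore
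span $V$. \hfill$\Box$
\end{example}

\begin{example}
The sign $\varepsilon=-1$ does occur. Let $V=\C e$ and $S=\{\pm\I k\}$ with $k>0$, and let
$g$ be the germ of $\Ad\big(\zeta+\I k(e+e^\dagger)\big)$. At the points of $S$ we have
$\Phi=\ex^{\I\varphi\ad E}$, with $\varphi=k^2t-x/k^2$. Hence
\[
  T=\Ad\big(\zeta+\I k\,(\ex^{\I\varphi}e+\ex^{-\I\varphi}e^\dagger)\big) , \qquad
  T(0)E=-E .
\]
The new solution is the plane wave $u'(-x,t)=k\,\ex^{\I(x/k^2+k^2t)}e$. By
Proposition~\ref{prop:matrix}, this Darboux matrix does not arise from the
transformations of \cite{MHY1,MHY2}. Periodic solutions of the scalar equation attached
to spectral parameters of this kind were found by bilinearization in \cite{LWZ22}.
\hfill$\Box$
\end{example}

\subsection{Breathers and rogue waves}
Let $e$ be a tripotent, $A>0$ and $\alpha\in\R\setminus\{0\}$. Then
\[
   u=A\,\ex^{\I\varphi}e , \qquad \varphi=\alpha x+(2A^2-\alpha^{-1})\,t ,
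\]
solves \eqref{FL}. The space $V_e=\{z\in V:\{e,e^\dagger,z\}=2z\}$ is a Jordan algebra
with unit $e$ and square $z^2=Q(z)e^\dagger$ \cite{Loos77}. We set
\[
  p\equiv A^{-1}\ex^{\I\varphi}\big(P(\xi)-\tfrac{\I}{2}\kappa\,e\big) , \qquad
  \xi=\alpha x+\lambda t , \qquad \kappa=\frac{1}{\alpha\lambda}-1 , \qquad
  \omega^2=\frac{\kappa^2}{4}+\frac{A^2}{\lambda} ,
\]
with $P\in V_e$. Both equations in \eqref{Ric_p} then reduce to $P'=P^2+\omega^2e$. For
any polynomial $C(\lambda)$ with values in $V_e$, a solution near the origin is
\[
  P=\big(\cos(\omega\xi)\,C+\omega\sin(\omega\xi)\,e\big)
    \big(\cos(\omega\xi)\,e-\omega^{-1}\sin(\omega\xi)\,C\big)^{-1} ,
\]
computed in the associative subalgebra generated by $e$ and $C$.
Corollary~\ref{cor:closed} turns it into a global solution of \eqref{FL}. For $V=\C$ and
generic $a$, these are the multiple breathers.

Now let $0<\alpha A^2<1$, and choose
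\[
   a(\lambda)=(\lambda-s^2)^n , \qquad s=\sqrt{\alpha^{-1}-A^2}+\I A .
\]
Then $\omega^2$ vanishes at $\lambda=s^2$. The three trigonometric expressions are power
series in $\omega^2$, so modulo $a$ they are polynomials in $x$ and $t$. Hence
$\ex^{-\I\varphi}u'$ is rational near the origin, and on $\R^2$ by analyticity.
Theorem~\ref{thm:bound} gives
\[
   \|u'\|\le(2n+1)\,A
\]
for every $C$. Equality holds at the origin for the extremal polynomial in its proof. For
$V=\C$ these are the rogue waves of order $n$, and the factor $2n+1$ agrees with the one
known for the NLS equation \cite{WYWH17}. For $E_7$, with $e$ the unit matrix, we have
$V_e=V$ and obtain regular quasi-rational solutions with $27n$ complex parameters.

\section{Final remarks}
\label{sec:final}
The extension of the vectorial Darboux transformation proposed in \cite{MHY1} exists for
all Hermitian symmetric spaces. Associativity is replaced by the fact that the space $W$
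in Lemma~\ref{lem:T} is a Lie algebra. In the closed formula this produces the kernel
$L_p$, which couples zeros of $a$ with each other and has no counterpart in the matrix
formulas.
\vspace{.2cm}

The formula in terms of the triple product requires $a$ and $b$ to be coprime. Imaginary
points of $S$, which are responsible for dark solitons, are covered by the finite matrix
\eqref{Omega}, and Theorems~\ref{thm:global} and \ref{thm:bound}(1) apply to them without
change. It would be useful to express this case through the triple product as well. We
have not studied the asymptotics of the solutions in Section~\ref{sec:ex}, in particular
which of the quasi-rational ones are localized in both $x$ and $t$.
\vspace{.2cm}

Lemma~\ref{lem:T} and the derivation of \eqref{system} do not use the particular form of
the Lax pair, only its symmetry. We therefore expect the same formula to apply to the
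other flows of the Kaup-Newell hierarchy over a Jordan pair.

\end{document}
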